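# Catoni's improved Vapnik–Chervonenkis bound from one convex inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catoni (2004) proved a VC bound with a shadow sample of arbitrary size, an improved variance term and a data-dependent complexity, for independent but not identically distributed data. We give a short proof from first principles. It uses a scalar inequality, an average over rotations of the sample, and the inequalities of Jensen and Markov. At every confidence level of at least $1-1/e$ it gives a stronger result: passing from the transductive bound to the inductive one costs nothing.

## 1. The theorem and previous work

### Setting

Fix integers $N,k\ge1$, a number $\epsilon\in(0,1)$, and classification rules $f_\theta:\mathcal X\to\mathcal Y$, $\theta\in\Theta$, with $\mathcal Y$ finite. Let
$$\omega=(Z_{ij})_{1\le i\le N,\ 0\le j\le k},\qquad Z_{ij}=(X_{ij},Y_{ij})\sim P_i,$$
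have independent entries. The entries with $j=0$ form the *training sample*, and the others form the *shadow sample*. Write $\mathbb E'$ for integration over the shadow sample only. As in [1], suprema over $\Theta$ are taken to be measurable.

Let $r(\theta)$ be the error rate of $f_\theta$ on the training sample, and $\bar r(\theta)$ its error rate on all of $\omega$. The risk is $R(\theta)=\mathbb E\,r(\theta)$. Put
$$\bar R(\theta)=\mathbb E'\bar r(\theta)=\frac{r(\theta)+kR(\theta)}{k+1}.$$

A *rotation* $\sigma\in(\mathbb Z/(k+1)\mathbb Z)^N$ acts by $(\sigma\omega)_{ij}=Z_{i,j+\sigma_i}$. It preserves the law of $\omega$. Two parameters are in the same *class* if their rules agree on all the $X_{ij}$. There are finitely many classes, and rotations do not change them.

A *weight* is a measurable function $w(\theta,\omega)\ge0$ that is invariant under rotations, is constant on each class, and has sum at most $1$ over the classes. Catoni uses three weights:

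* $w(\theta)=\sup\{\nu_\omega(\{\theta'\}):\theta'\text{ in the class of }\theta\}$, for a rotation-invariant ("partially exchangeable") prior $\nu_\omega$;
* $w=1/\mathcal N$, where $\mathcal N$ is the number of classes;
* $w=(e(k+1)N/h)^{-h}$, for binary rules of VC dimension at most $h$, where $1\le h\le(k+1)N$. This is a weight by Sauer's lemma.

Fix any weight, and define
$$\ell(\theta)=\log\frac1{\epsilon\,w(\theta,\omega)},\qquad d(\theta)=\mathbb E'\ell(\theta).$$
Bounds with $d(\theta)=\infty$ are vacuous. Finally, let
$$\beta(a,x)=\Big(1+\frac{2x}N\Big)^{-1}\Big\{a+\frac xN+\sqrt{\frac{2x\,a(1-a)}N+\frac{x^2}{N^2}}\Big\}.$$

**Theorem A** (Catoni [1, Theorem 4.2]). *Let $\alpha>0$ and*
$$d'=\Big(1+\frac1k\Big)^2D_\alpha(d),\qquad D_\alpha(d)=d\Big(1-\frac{\log\alpha}{2d}+\frac{\alpha}{\sqrt{\pi d}}\Big)^2 .$$
*With probability at least $1-\epsilon$, every $\theta$ with $r<1/2$ and $\beta(r,d')\le1/2$ satisfies $R\le\beta(r,d')$.*

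The derivation in [1] tacitly assumes $\log\alpha\le d$, since it takes the square root of $1-(\log\alpha)/d$. Some such condition is necessary, as shown at the end of Section 3. We prove Theorem A for every $\epsilon\in(0,1)$ and all $\theta$ satisfying the weaker condition
$$\log\alpha\le d\quad\text{or}\quad d\ge1/4. \tag{1}$$
This condition is automatic when $\epsilon\le e^{-1/4}\approx0.78$.

### Previous proofs

Catoni first develops transductive exponential inequalities. He then integrates the exponential parameter $\lambda$ against an exponential density, bounds the resulting Gaussian integral from below, and tunes the density using the unknown risk. This produces the correction terms in $D_\alpha$. His monograph [2, Chapter 3] reworks the theory with the exact Bernoulli Laplace transform. Its inductive bounds have a different form, and optimizing $\lambda$ there costs an additional union bound.

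Two later arguments treat i.i.d. data with the growth function as complexity.

* Leboeuf, LeBlanc and Marchand [5] obtain numerically tighter bounds by inverting the hypergeometric tail. They use the Greenberg–Mohri theorem on the probability that a binomial variable exceeds its mean.
* Portier [7] gives an elementary proof of the relative deviation bound for $k=1$. He applies Jensen's inequality to the exponential of a normalized deviation. This needs a convexity lemma and a separate argument for $r=0$.

Neither result contains Theorem A, which allows different laws $P_i$ and the conditional complexity $d(\theta)$.

The closest method to ours is Panchenko's [6, Lemma 1 and Corollary 1]. He removes a ghost sample from an existing tail bound by applying Jensen's inequality to a hinge function $(x-a)_+$. This loses a factor $e$ in probability, which here would replace $d$ by $d+1$. We borrow the hinge and the variational formula (2) from him, and the rotations from Catoni.

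### What is new

We bound the hinge directly by a single exponential (Lemma 2). The proof then needs no preliminary transductive theorem, no integration of tails, and no mixture or grid over $\lambda$. It also loses no constant.

Let $\Phi(p)=p(1-p)$ for $p\le1/2$, and $\Phi(p)=1/4$ for $p\ge1/2$. This function is concave and nondecreasing. For $a,b\in[0,1]$, with $0/0=0$, put
$$T(a,b)=\frac{N(b-a)_+^2}{2\Phi(b)}=N\sup_{u\ge0}\Big\{u(b-a)-\frac{u^2}2\Phi(b)\Big\}. \tag{2}$$
The second expression shows that $T$ is convex in $b$.

**Theorem 1.** *Suppose that $\ell\ge1$ everywhere. Then, with probability at least $1-\epsilon$,*
$$T\big(r(\theta),\bar R(\theta)\big)\le d(\theta)\qquad\text{for all }\theta\in\Theta .$$

The hypothesis holds for every weight when $\epsilon\le1/e$, and for every $\epsilon$ with the VC weight. Under it, Theorem 1 gives Theorem A with $D_\alpha(d)$ replaced by the smaller number $d$.

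Section 2 contains the whole proof of these statements. Section 3 is needed only to extend Theorem A to confidence levels below $1-1/e$. Section 4 lists further consequences.

## 2. The proof

**Lemma 2.** *If $\ell\ge1$ and $s=\sqrt{2\ell}$, then for every real $x$,*
$$\big(1+\tfrac12x_+^2-\ell\big)_+\le e^{s(x-s)}.$$

*Proof.* We may assume that the left side is positive, which forces $x>0$. Put $y=s(x-s)$. Then $1+y/2>0$. This is clear if $x\ge s$, and otherwise $1+y/2\ge1+(x+s)(x-s)/2>0$. Since $s^2\ge2$,
$$1+\frac{x^2-s^2}2=1+y+\frac{y^2}{2s^2}\le\Big(1+\frac y2\Big)^2\le e^y.\qquad\square$$

**Lemma 3.** *Let $a$ be the average of $N$ independent Bernoulli variables, and let $b=\mathbb Ea$. For every $\ell\ge1$,*
$$\mathbb E\big(1+T(a,b)-\ell\big)_+\le e^{-\ell}.$$

*Proof.* We first recall the standard Laplace transform estimate (cf. [4]). Let $B$ be Bernoulli with mean $p$. The function $u\mapsto\log\mathbb Ee^{u(p-B)}$ and its derivative vanish at $0$. For $u\ge0$ its second derivative is $q(1-q)$, where $q=pe^{-u}/(1-p+pe^{-u})\le p$. Hence the function is at most $u^2\Phi(p)/2$.

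The means $p_i$ of our variables satisfy $\sum_i\Phi(p_i)\le N\Phi(b)$, by concavity. Put $\xi=(b-a)\sqrt{N/\Phi(b)}$, with $\xi=0$ if $b=0$. Independence gives
$$\mathbb Ee^{s\xi}\le e^{s^2/2}\qquad(s\ge0). \tag{3}$$
Since $T(a,b)=\xi_+^2/2$, Lemma 2 bounds the required expectation by $e^{s^2/2-s^2}=e^{-\ell}$. $\square$

**Proof of Theorem 1.** Define
$$H(\omega)=\sup_\theta\big(1+T(r(\theta),\bar r(\theta))-\ell(\theta)\big)_+ .$$

*Step 1: average over rotations.* Fix $\omega$ and draw $\sigma$ uniformly. The classes, $\bar r$ and $\ell$ are the same at $\sigma\omega$ as at $\omega$. The training sample of $\sigma\omega$ is $(Z_{i,\sigma_i})_{i\le N}$, so $r(\theta,\sigma\omega)$ is an average of $N$ independent Bernoulli variables, with mean $\bar r(\theta,\omega)$. Bound the supremum by a sum with one term per class, and apply Lemma 3:
$$\mathbb E_\sigma H(\sigma\omega)\le\sum_{\text{classes}}e^{-\ell}=\epsilon\sum_{\text{classes}}w\le\epsilon .$$
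Rotations preserve the law of $\omega$, so $\mathbb EH\le\epsilon$.

*Step 2: average over the shadow sample.* By Markov's inequality, $\mathbb E'H\le1$ with probability at least $1-\epsilon$. On this event, Jensen's inequality gives, for every $\theta$,
$$1+T(r,\bar R)-d\le\mathbb E'\big[1+T(r,\bar r)-\ell\big]\le\mathbb E'H\le1.\qquad\square$$

**Proof of Theorem A when $\ell\ge1$.** Here $d\ge1$, so $(\log\alpha)/(2d)\le\alpha/(2d)\le\alpha/\sqrt{\pi d}$. Thus $d\le D_\alpha(d)$.

We have $R-r=(1+1/k)(\bar R-r)$, and $\Phi(\bar R)\le\Phi(R)$ when $R\ge r$. On the event of Theorem 1, therefore,
$$T(r,R)\le(1+1/k)^2\,T(r,\bar R)\le d'. \tag{4}$$

The number $\beta=\beta(r,d')>r$ is the larger root $b$ of $N(b-r)^2=2d'b(1-b)$. So $T(r,\beta)=d'$ when $\beta\le1/2$. The function $T(r,\cdot)$ is strictly increasing on $[r,1]$, because it is convex, zero at $r$, and positive beyond $r$. Hence (4) gives $R\le\beta$. $\square$

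## 3. Confidence levels below $1-1/e$

For the remaining values of $\epsilon$ we use the same two steps with a shifted hinge. Let $F(x)=x+\min(x,1/4)$, which is concave.

**The one-variable estimate.** With $\xi$ as in Lemma 3, let $m(t)=\mathbb E(\xi_+^2/2-t)_+$. This function is convex, and Lemma 3 says that $m(t)\le e^{-t-1}$ for $t\ge0$.

We also have $m(0)\le1/\pi$. Indeed, $\sqrt{e^y-1-y}$ is convex for $y\ge0$, being the Euclidean norm of the nonnegative convex functions $y^{n/2}/\sqrt{n!}$, $n\ge2$. Its tangent at $y=2$ has slope $(e^2-1)/(2\sqrt{e^2-3})>1.52$ and vanishes at $4/(e^2-1)<0.63$. Hence
$$1.52^2\,x_+^2\le e^{x+0.63}-1.63-x\qquad(x\in\mathbb R),$$
where for $x<0$ we use only that the right side is nonnegative. By (3) and $\mathbb E\xi=0$,
$$2m(0)\le(e^{1.13}-1.63)/1.52^2<0.635<2/\pi.$$

It follows that
$$\pi\,m(F(\ell))\le e^{-\ell}\qquad(\ell\ge0). \tag{5}$$
For $\ell\ge1/4$, this holds because $\pi<e^{5/4}$. For $\ell\le1/4$, convexity on $[0,1/2]$ and $\pi e^{-3/2}<3/4$ give $\pi m(2\ell)\le(1-4\ell)+3\ell\le e^{-\ell}$.

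**The two steps.** Take $H=\pi\sup_\theta\big(T(r,\bar r)-F(\ell)\big)_+$. Step 1, with (5) in place of Lemma 3, gives $\mathbb EH\le\epsilon$. Since $\mathbb E'F(\ell)\le F(d)$, Step 2 shows that, with probability at least $1-\epsilon$,
$$T(r,\bar R)\le F(d)+1/\pi\qquad\text{for all }\theta .$$

**Comparison with Catoni's constant.** We check that $F(d)+1/\pi\le D_\alpha(d)$ under (1). Write $D_\alpha(d)=g(\alpha)^2$, where
$$g(\alpha)=\sqrt d-\frac{\log\alpha}{2\sqrt d}+\frac\alpha{\sqrt\pi}.$$
The function $g$ decreases up to $\alpha_*=\frac12\sqrt{\pi/d}$ and increases afterwards.

* Suppose $d\ge1/4$, and put $L=1+\frac12\log(4d/\pi)>0.42$. Then $g(\alpha_*)=\sqrt d+L/(2\sqrt d)$, so $D_\alpha(d)-d\ge L+L^2/(4d)$. This suffices if $L\ge1$. For $L\le1$, the term $L^2/(4d)=(Le^{1-L})^2/\pi$ increases with $L$. The sum is then at least its value at $d=1/4$, which exceeds $0.42+0.42^2>1/4+1/\pi$.

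* Suppose $d<1/4$ and $\log\alpha\le d$. Then $\alpha\le e^d<\alpha_*$, so $g(\alpha)\ge\sqrt d/2+e^d/\sqrt\pi$. Using $\sqrt d\ge2d$, we get
$$D_\alpha(d)\ge\frac d4+\frac{2d}{\sqrt\pi}+\frac{1+2d}\pi\ge2d+\frac1\pi .$$

Thus (4) holds, and Theorem A follows as before, now for every $\epsilon\in(0,1)$. $\square$

**Why a condition like (1) is needed.** Take a single rule with $R=1/100$, and let $N=1$, $w=1$ and $\epsilon=e^{-1/20}$. Then $d=1/20$ and $g(1)>0>g(4)$, so some $\alpha$ gives $d'=0$. Without (1), Theorem A would assert that $R\le r$ whenever $r<1/2$. This fails with probability $0.99>\epsilon$.

## 4. Further consequences

**The transductive bound.** By (3) and Markov's inequality, $\mathbb P(T(a,b)>\ell)\le e^{-\ell}$ for every $\ell>0$. Apply Step 1 to $H=\sup_\theta\mathbf 1\{T(r,\bar r)>\ell\}$. For any rotation-invariant law of $\omega$ and any $\epsilon$, we obtain, with probability at least $1-\epsilon$,
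$$T(r,\bar r)\le\ell\qquad\text{for all }\theta. \tag{6}$$
The shadow error rate is $r_2=r+(1+1/k)(\bar r-r)$. So if $r<1/2$ and $\beta(r,\ell)\le1/2$, then
$$r_2\le r+(1+1/k)\big(\beta(r,\ell)-r\big).$$
Expanding the right side gives [1, Theorem 3.4].

**The inductive bound has the same form.** Solving Theorem 1 for $\bar R$ gives, when $r<1/2$ and $\beta(r,d)\le1/2$,
$$R\le r+(1+1/k)\big(\beta(r,d)-r\big).$$
Catoni's running example has $N=1000$, $h=10$, $\epsilon=0.01$ and $r=0.2$. With $k=16$ we get $R\le0.4203$, which is his transductive value. His Theorem 4.2 gives $0.4257$, and his sharpest inductive variant, Theorem 4.6, gives $0.4213$.

When $\ell\ge1$, that variant also follows from (4). It uses $(\bar d+d)^2/(4\bar d)$ in place of $D_\alpha(d)$, where $\bar d=\mathbb Ed$, and this quantity is at least $d$.

**The linear variance term.** In Step 1 the Bernoulli means are multiples of $1/(k+1)$, and at such points $\Phi(p)\le kp/(k+1)$. So Theorem 1, Section 3 and (6) remain valid with $kb/(k+1)$ in place of $\Phi(b)$ in the definition of $T$. Inequality (6) becomes
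$$(r_2-r)_+^2\le\frac{2\ell\,(r/k+r_2)}N,$$
which is [1, Theorem 2.1] after solving for $r_2$. Likewise, (4) becomes $(R-r)_+^2\le2(1+1/k)D_\alpha(d)R/N$ under (1), which is [1, Theorem 4.4].

**The classical relative deviation inequality.** Take i.i.d. data, $k=1$ and $w=1/S(2N)$, where $S$ is the growth function. For $t\ge2$, the linear version of Theorem 1 with $\ell=t^2/4$ gives
$$\mathbb P\Big(\exists\theta:\ R-r>t\sqrt{\frac{R+r}{2N}}\Big)\le S(2N)\,e^{-t^2/4}.$$
The same bound therefore holds for the event that $R-r>t\sqrt{R/N}$ for some $\theta$. The leading constant is $1$, compared with $4$ in [3] and $3/2$ in [7].

**A remark on the original argument.** Lemma 4.1 of [1] bounds a supremum over $\theta$ by an average under the prior. As written, that step needs the tuning parameter $\zeta(\theta)$ to be constant on classes, whereas the value chosen later depends on $R(\theta)$. The issue does not arise here, because $s=\sqrt{2\ell}$ depends only on the class.

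We have not treated the other refinements in [1]: Theorem 4.3, the variants for fully exchangeable laws with $k=1$, and the chaining bound of its Section 5.
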